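# The growth exponent of the maximum agreement subtree exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous conjectured that the maximum agreement subtree of two independent uniform binary trees on $n$ labelled leaves has expected size $n^{\gamma+o(1)}$ for some $\gamma<1/2$. We prove this conjecture and its analogue for Yule–Harding trees. For uniform trees we lower the upper bound on the exponent from $1/2-10^{-338}$ to $1/2-10^{-5}$, even when one of the two trees is arbitrary. For Yule–Harding trees the exponent lies in $[0.467,\,0.494]$. The same method disproves a recent conjecture on common subtrees of uniform attachment trees.

## 1. Introduction

Unless stated otherwise, a *tree* is a rooted binary tree with labelled leaves. Write $t|_A$ for the tree induced by a set $A$ of labels. Call $A$ an *agreement set* of $t$ and $t'$ if $t|_A=t'|_A$, and let $\operatorname{mast}(t,t')$ be the largest size of an agreement set.

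There are two standard models of a random tree on $[n]$.

- In the **uniform model**, all $(2n-3)!!$ trees are equally likely.
- In the **Yule–Harding model**, the root splits off a uniformly chosen subset whose size is uniform on $\{1,\dots,n-1\}$. The two parts are then split recursively and independently.

Let $T_n,T_n'$ be independent trees from the same model, and put
$$M_n=\operatorname{mast}(T_n,T_n'),\qquad a_n=\mathbb E M_n .$$

### Previous results

For uniform trees, Bryant, McKenzie and Steel [6] proved $a_n=O(\sqrt n)$. Lower bounds with exponents $1/8$, $0.366$ and $0.4464$ are due to Bernstein et al. [5], Aldous [2] and Khezeli [9], respectively. Budzinski and Sénizergues [7] proved an upper bound $n^{1/2-\varepsilon}$ with $\varepsilon=10^{-338}$. They did not expect their strategy to reach a value such as $10^{-6}$.

Aldous [1] conjectured that $a_n=n^{\gamma+o(1)}$ for some $\gamma<1/2$. The existence of the exponent has remained open (see [3, §1] for a recent account). Aldous [2] remarks that he sees no methodology for proving it.

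For Yule–Harding trees, the best bounds I know are those of [5]. The upper bound there is $O(\sqrt n)$. The lower exponent is $0.344$, with an improvement to $0.384$ indicated in a remark.

### New results

**Theorem 1.** In each of the two models there is a constant $\gamma$ such that $a_n=n^{\gamma+o(1)}$. Moreover, for all $\varepsilon,c>0$,
$$\mathbb P\big(n^{\gamma-\varepsilon}\le M_n\le n^{\gamma+\varepsilon}\big)=1-O(n^{-c}).$$
Both statements also hold for uniform unrooted trees, with the same exponent as for uniform rooted trees.

Denote the two exponents by $\gamma_U$ and $\gamma_{YH}$.

**Theorem 2.** There is a constant $C$ such that, for uniform $T_n$ and *every* fixed tree $t$ on $[n]$,
$$\mathbb E\operatorname{mast}(T_n,t)\le Cn^{0.49999}.$$
The same holds for unrooted trees.

These two theorems prove Aldous's conjecture. Together with [9], they give $0.4464\le\gamma_U\le 0.49999$.

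**Theorem 3.** In the Yule–Harding model, $c\,n^{0.467}\le a_n\le Cn^{79/160}$ for some constants $c,C>0$. In particular $\gamma_{YH}<1/2$.

The last result is a by-product. Let $\mathrm{LCS}_n$ be the number of vertices in the largest common subtree of two independent unlabelled uniform attachment trees on $n$ vertices. Bäumler et al. [3] proved that $n^{0.83}\le \mathrm{LCS}_n\le0.999n$ with high probability. They conjectured that $\mathrm{LCS}_n=n^{1-o(1)}$ with high probability. This is false.

**Theorem 4.** $\mathbb E\,\mathrm{LCS}_n=O(n^{0.999})$.

We do not determine the exact value of any of these exponents.

### Method

A related idea is due to Bäumler, Rácz, Ross and Sridhar [4], who estimate the correlation between two growing trees. They use *fringe subtree sizes as a clock*: a vertex born at time $p$ has about $n/p$ descendants at time $n$. This lets them compare two trees scale by scale. They handle the unknown correspondence between the trees by optimizing over a short list of candidate anchors. We use a similar scale-by-scale comparison for the upper bounds, although we need no theorem from [4].

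For Theorem 1, regard $p$ of the $n$ labels as early. Each piece of an optimal agreement tree on the early labels grows into a pair of fringe subtrees sharing about $n/p$ labels. This holds for all candidate pieces at once, so it does not matter which ones the optimizer chose. Gluing then gives $a_{pq}\gtrsim a_pa_q$.

For the upper bounds, we compare the fringe sizes of the two trees over all candidate anchors at one scale. A very high moment absorbs the number of candidates and carries the loss across scales. The principle that independent trees mismatch at every scale is from [7]. The moment recursion replaces their multiscale exploration.

## 2. Preliminaries

A *clade* is the label set of a fringe subtree, that is, the set of labels below a vertex. A tree on $m$ labels has $2m-1$ clades and is determined by them. The clades of $t|_A$ are the nonempty sets $C\cap A$, where $C$ is a clade of $t$.

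The *lift* $\widehat C$ of a clade $C$ of $t|_A$ is the smallest clade of $t$ containing $C$. We set $\widehat\emptyset=\emptyset$. Then $\widehat C\cap A=C$, and lifting preserves inclusion and disjointness.

A *region* is a set $C\setminus D$, where $C$ is a clade and $D\subseteq C$ is a clade or is empty. There are at most $4m^2$ regions.

Both models are invariant under relabelling. Both are sampling consistent: for fixed $B$, the tree $T_n|_B$ follows the same model (see [5, 6]). Also, given that a set $C$ is a clade, $T_n|_C$ follows the model. This last fact is immediate from the definitions.

For a given pair of trees, let $M(B)$ be the largest size of an agreement set inside $B$. Subsets of agreement sets are agreement sets, so $M$ is monotone and subadditive. Hence $M_n$ is stochastically increasing in $n$, and $a_{kn}\le ka_n$.

If $Y$ is binomial or hypergeometric with mean $\mu$, then $\mathbb Ee^{\lambda Y}\le \exp(\mu(e^\lambda-1))$ by [8]. Taking $\lambda=\pm1$ gives
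$$\mathbb P(Y\ge2\mu+u)\le e^{-u},\qquad \mathbb P(Y\le\mu/2-u)\le e^{-u}.\tag{1}$$

In Sections 2–4, $n$ is large and
$$L=\log n,\qquad \Lambda=\exp(L^{2/3}).$$
A probability is *negligible* if it is $O(n^{-c})$ for every $c$, uniformly in the other parameters.

### The skeleton of a uniform tree

We use Rémy's algorithm [10]. Start from a uniform tree $S$ on $K$ auxiliary labels, with an extra edge above the root. Give colour $v$ to the edge above each vertex $v$, so that there are $2K-1$ colours.

Insert the labels $1,2,\dots$ in turn, each on a uniformly chosen edge. The new label and the three resulting edges inherit the colour of that edge. The restriction to $[n]$ is a uniform tree $T_n$.

Let $R_v\subseteq[n]$ be the set of labels of colour $v$. Let $\mathcal F$ be generated by $S$ and the whole colour sequence. The edge counts of the colours form a Pólya urn, and each colour runs its own copy of Rémy's algorithm. This gives three standard facts.

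- **(S1)** Given $S$, the limiting colour frequencies $X=(X_v)$ are Dirichlet$(\frac12,\dots,\frac12)$. Given $(S,X)$, the colours are i.i.d. with law $X$.
- **(S2)** Given $\mathcal F$, the trees $T_n|_{R_v}$ are independent and uniform.
- **(S3)** Let $U_v$ be the union of the $R_w$ over $v$ and its descendants $w$. Each of $U_v$ and $U_v\setminus R_v$ is a clade of $T_n$ or is empty.

### The height of a Yule–Harding tree

With conditional probability at least $1/2$, a split leaves at most $3/4$ of the labels in each part. The path to a given label contains at most $4L$ such splits. By (1) and a union bound over labels, a Yule–Harding tree on $m\le n$ labels has height less than $L^3$, outside a negligible event.

### Two structural lemmas

**Lemma 5.** Let $m\le n$ and let $k\ge L^4$ be an integer. In either model, $T_m$ can be constructed together with a $\sigma$-field $\mathcal F$ and an $\mathcal F$-measurable partition of $[m]$ into blocks such that:

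1. given $\mathcal F$, the restrictions of $T_m$ to the blocks are independent and follow the model;
2. outside a negligible event, there are at most $k^3$ blocks, each of size at most $\max(1,m/k)$.

*Proof.* If $m\le k^3$, use singletons. Suppose $m>k^3$.

In the uniform model, use the sets $R_v$ with $K=k^2$. Each $X_v$ is stochastically smaller than a Beta$(1,K-1)$ variable, so $\mathbb P(X_v>1/(4k))\le e^{-k/5}$. By (1),
$$\mathbb P(|R_v|>m/k)\le e^{-k/5}+e^{-m/(2k)}.$$
Sum over the fewer than $2k^2$ colours.

In the Yule–Harding model, stop splitting a set once its size is at most $m/k$. At each depth fewer than $k$ clades are larger than $m/k$. By the height bound there are at most $2kL^3\le k^3$ blocks. ∎

**Lemma 6.** In either model, outside a negligible event, every nonempty region $R$ of $T_n$ contains a clade of size at least $|R|/L^3$.

*Proof.* Let $R=C\setminus D$. We may assume $D\neq\emptyset$. Then $R$ is the union of the clades hanging off the path from $C$ to $D$, which we call *bushes*. In the Yule–Harding model the height bound finishes the proof.

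In the uniform model, fix $C$ and $D$ and condition on both being clades. Contracting $D$ to a leaf $*$ turns $T_n|_C$ into a uniform tree on $R\cup\{*\}$.

We reveal bushes one at a time. The revealed bushes cut the path into segments. Given the revealed label sets, each segment is a uniform tree on its own labels and a marked lower end.

At each step, take a segment with the most labels, say $b$, and let $i$ be its smallest label. Reveal the label sets of the bush containing $i$ and of the two new segments. Viewed as an unrooted tree, the segment is uniform, and its two ends and the leaf $i$ play symmetric roles. So the bush has at least $b/3$ labels with probability at least $1/3$.

Let $h=\lfloor L^2\rfloor$. During the first $h$ steps, as long as every revealed bush is smaller than $|R|/L^3$, at least $|R|/2$ labels remain in at most $h$ segments. Then $b/3\ge |R|/(6h)\ge|R|/L^3$. The conditional failure probability is therefore at most $(2/3)^h$.

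Finally, sum over $(C,D)$, using $\sum_{C,D}\mathbb P(C,D\text{ are clades})\le4n^2$. ∎

## 3. Concentration

**Proposition 7.** In either model, for $1\le m\le n$, outside a negligible event,
$$\Lambda^{-13}a_m\le M_m\le\Lambda a_m .$$

*Proof.* We apply Lemma 5 to both trees. Call the blocks of the first tree *rows*, those of the second *columns*, and their intersections *cells*. A *matching* is a set of cells in distinct rows and distinct columns.

Given the two $\sigma$-fields, $M(B)$ has the law of $M_{|B|}$ for each cell $B$. These variables are independent along any matching. We also use the following fact: if a family of cells has a maximal matching of size $s$, then $2s$ rows and columns cover the family.

*Upper bound.* Put $k=\lceil e^{\sqrt L}\rceil$ and $s=\lceil L\rceil$. Consider two trees on $\ell\le m$ labels whose partitions satisfy part 2 of Lemma 5. Call a cell $B$ *bad* if $M(B)>k^7a_m$.

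By Markov's inequality, a cell is bad with conditional probability at most $k^{-7}$. There are at most $k^6$ cells. So a matching of $s$ bad cells exists with probability at most $k^{-s}$, which is negligible.

Otherwise, at most $2s$ rows and columns cover the bad cells. Subadditivity then gives
$$M_\ell\le k^{13}a_m+2s\max_{B\text{ a row or column}}M(B).$$
Given only the $\sigma$-field of its own tree, a row or column $B$ also has $M(B)$ distributed as $M_{|B|}$. Put $\ell'=\max(1,\lfloor\ell/k\rfloor)$. For all $x\ge k^{13}a_m$ we obtain
$$\mathbb P\big(M_\ell>(2s+1)x\big)\le2k^3\,\mathbb P(M_{\ell'}>x)+\varepsilon_n,$$
where $\varepsilon_n$ is negligible.

Start from $\ell=m$ and iterate $h=\lceil\sqrt L\rceil$ times. This reaches $\ell=1$, where the probability vanishes. Hence
$$\mathbb P\big(M_m>(2s+1)^hk^{13}a_m\big)\le h(2k^3)^h\varepsilon_n=n^{3+o(1)}\varepsilon_n .$$
Since $(2s+1)^hk^{13}=\exp(O(\sqrt L\log L))\le\Lambda$, the upper bound follows.

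*Lower bound.* For $1\le b\le n$, the upper bound gives
$$a_b\le a_b/2+\Lambda a_b\,\mathbb P(M_b\ge a_b/2)+o(1).$$
As $a_b\ge1$, it follows that $\mathbb P(M_b\ge a_b/2)\ge1/(4\Lambda)$.

Now take $k=\lceil\Lambda^2\rceil$. If $m\le k^6$, then $M_m\ge1\ge\Lambda^{-13}a_m$. Otherwise apply Lemma 5, and call a cell *large* if it has at least $m/(2k^6)$ labels.

Large cells contain at least half of all labels. Each row or column contains at most $m/k$ labels. So there is a matching of at least $k/4$ large cells.

A large cell of size $b$ has $a_b\ge a_m/(2k^6)$. By independence along the matching, $M_m\ge a_m/(4k^6)\ge\Lambda^{-13}a_m$, except with conditional probability at most
$$\big(1-\tfrac1{4\Lambda}\big)^{k/4}\le e^{-\Lambda/16}.$$
This is negligible. ∎

## 4. Existence of the exponent

We need two deterministic lemmas.

**Lemma 8 (cutting).** Let $s\ge2$. A tree with $a\ge s$ labels has at least $a/(4s)$ regions $C_i\setminus D_i$, each of size at least $s$, such that for $i\ne j$ one of the following holds:
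$$C_i\cap C_j=\emptyset,\qquad C_i\subseteq D_j,\qquad C_j\subseteq D_i.$$

*Proof.* Call a clade *heavy* if it has at least $s$ labels. Suppose there are $\lambda$ minimal heavy clades. Each has fewer than $2s$ labels. Take each of them as a region, with $D_i=\emptyset$.

The heavy clades split into $2\lambda-1$ maximal chains $E_0\subset E_1\subset\cdots$ in which $E_{i-1}$ is the only heavy child of $E_i$. Every increment $E_i\setminus E_{i-1}$ has fewer than $s$ labels. The increments and the minimal heavy clades partition the labels.

Go up each chain, closing off a region whenever the accumulated increments reach size $s$. Each such region has fewer than $2s$ labels, and fewer than $s$ labels are left over on each chain. The nesting property holds by construction. If there are $N\ge\lambda$ regions in all, then $a\le2sN+2\lambda s\le4sN$. ∎

**Lemma 9 (gluing).** Let $(R_i)$ be disjoint regions of $t$, and let $(R_i')$ be disjoint regions of $t'$. Suppose there are labels $x_i\in R_i\cap R_i'$ that form an agreement set. If $F_i\subseteq R_i$ and $F_i'\subseteq R_i'$ are clades of $t$ and $t'$ respectively, then
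$$\operatorname{mast}(t,t')\ge\sum_iM(F_i\cap F_i').$$

*Proof.* Choose agreement sets $A_i\subseteq F_i\cap F_i'$. A rooted binary tree is determined by its restrictions to triples. So it suffices to check that $t$ and $t'$ agree on every triple from $\bigcup_i A_i$.

This is clear for a triple inside one $A_i$. If exactly two of its labels lie in one $A_i$, they are siblings in both restrictions, because $F_i$ and $F_i'$ are clades.

For the remaining case, observe that if $R=C\setminus D$ is a region and $y,z\notin R$, then the restriction to $\{x,y,z\}$ has the same form for every $x\in R$:

- If $y,z\in D$, then $y$ and $z$ are siblings.
- If exactly one of them lies in $D$, that one is the sibling of $x$.
- If both lie outside $C$, then $C$ acts as a single leaf.

So in a triple taken from three different sets $A_i$, we may replace the labels one at a time by the corresponding $x_i$, in both trees. The two trees agree on the resulting triple. ∎

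**Proposition 10.** In either model, if $n=pq$ is large, then $a_n\ge\Lambda^{-28}a_pa_q$.

*Proof.* Since $a_n\ge\max(a_p,a_q)$ and $a_q\le q$, we may assume $a_p>\Lambda^{14}$ and $q>\Lambda$.

Let $W$, the set of early labels, be a uniform $p$-subset of $[n]$ independent of the trees. Outside a negligible event, the following hold for all regions $R,R'$ and all clades $F,F'$ of $T_n,T_n'$ respectively.

- **(a)** $|R\cap R'\cap W|\le2|R\cap R'|/q+L^2$.
- **(b)** $|R||R'|/(2n)-L^2\le|R\cap R'|\le2|R||R'|/n+L^2$.
- **(c)** The conclusion of Lemma 6 holds in both trees.
- **(d)** $M(W)\ge\Lambda^{-13}a_p$ and $M(F\cap F')\ge\Lambda^{-13}a_{|F\cap F'|}$.

Statements (a) and (b) follow from (1) and a union bound over $O(n^4)$ pairs of regions. For (b), first relabel $T_n'$ by an independent uniform permutation.

Statement (d) follows from Proposition 7. For its second part, condition on two given sets $F,F'$ being clades, so that $M(F\cap F')$ has the law of $M_{|F\cap F'|}$. Then sum over the pairs of sets, whose probabilities of being clades add up to at most $4n^2$.

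Assume (a)–(d). Let $A\subseteq W$ be an agreement set of size $M(W)\ge\Lambda$. Apply Lemma 8 to the common tree on $A$, with $s=\lceil3L^2\rceil$.

Lifting the clades $C_i,D_i$ to $T_n$ gives regions $R_i=\widehat C_i\setminus\widehat D_i$. They are disjoint by the nesting property, and $R_i\cap A=C_i\setminus D_i$. Lifting to $T_n'$ gives regions $R_i'$ with the same properties.

Each $R_i\cap R_i'$ contains at least $3L^2$ early labels. By (a), $|R_i\cap R_i'|\ge L^2q$. By (b), $|R_i||R_i'|/n\ge L^2q/4$. By (c), there are clades $F_i\subseteq R_i$ and $F_i'\subseteq R_i'$ with $|F_i||F_i'|/n\ge q/(4L^4)$. By (b) again,
$$|F_i\cap F_i'|\ge\frac q{8L^4}-L^2\ge\frac q\Lambda .$$
Subadditivity now gives $a_{|F_i\cap F_i'|}\ge a_q/(2\Lambda)$. Lemma 9 and (d) yield
$$M_n\ge\frac{\Lambda^{-13}a_p}{4s}\cdot\frac{\Lambda^{-14}a_q}{2}.$$
This holds with probability at least $1/2$, and $16s\le\Lambda$. Take expectations. ∎

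**Proof of Theorem 1.** We use the approximate form of Fekete's argument, which goes back to de Bruijn and Erdős. By Proposition 10, there is a constant $C$ such that for all $p,q\ge2$,
$$\log a_{pq}\ge\log a_p+\log a_q-C(\log pq)^{2/3}.$$
Put $g(n)=\log a_n-5C(\log n)^{2/3}$. If $p\le q\le p^2$, then
$$(\log p)^{2/3}+(\log q)^{2/3}\ge\big((\tfrac13)^{2/3}+(\tfrac23)^{2/3}\big)(\log pq)^{2/3}\ge1.2(\log pq)^{2/3}.$$
Hence $g(pq)\ge g(p)+g(q)$ for such pairs. Splitting $j$ into $\lfloor j/2\rfloor+\lceil j/2\rceil$, induction gives $g(p^j)\ge j\,g(p)$ for all $j\ge1$.

Let $\gamma=\sup_{p\ge2}g(p)/\log p$, which is at most $1$. Since $a_n$ is nondecreasing, the last inequality gives $\liminf \log a_n/\log n\ge\gamma$. The definition of $\gamma$ gives
$$a_n\le n^\gamma\exp\big(5C(\log n)^{2/3}\big).$$
Thus $a_n=n^{\gamma+o(1)}$. Proposition 7 gives the probability estimate.

For unrooted trees, root both trees at leaf $i$, and let $M^{(i)}$ be the rooted maximum agreement size on the other labels. Then
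$$\operatorname{mast}_{\rm unrooted}=1+\max_{i\le n}M^{(i)}.\tag{2}$$
In the uniform model each $M^{(i)}$ has the law of $M_{n-1}$. A union bound completes the proof. ∎

## 5. A uniform tree against an arbitrary tree

Fix a tree $t$ on $[n]$. Build $T_n$ from a skeleton $S$, with
$$K=10^7,\qquad d=2K-1,\qquad\delta=1/2000 .$$

An *embedding* assigns to each vertex $v$ of $S$ a set $C_v$, which is a clade of $t$ or is empty. We require that the sets of the two children of $v$ be disjoint subsets of $C_v$.

Let $D_v$ be the smallest clade of $t$ containing both children's sets. Put $D_v=\emptyset$ if both are empty or if $v$ is a leaf. The sets $B_v=C_v\setminus D_v$ are disjoint. Define
$$y_v=\frac{|B_v|}n,\qquad H=\max_{\text{embeddings}}\sum_v\sqrt{X_vy_v}.$$
Then $H$ is $\mathcal F$-measurable, and $H\le1$ by Cauchy–Schwarz. It measures how well the fringe sizes of $T_n$ can be matched in $t$ at the scale of $S$.

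**Lemma 11.** For every $n$ and $t$, $\ \mathbb P(H>1-\delta)\le e^{-3000}$.

*Proof.* Put $j=0.34K$ and $\tau=0.16/K$.

*Step 1: many leaves have large images.* Write $X_v=N_v^2/\sum_wN_w^2$ with independent standard Gaussians $N_v$. We have $\mathbb P(|N_v|\ge3/4)>0.453$. Chernoff's bound gives
$$\mathbb P\Big(\sum_w N_w^2>9K/4\Big)\le\big(\tfrac98e^{-1/8}\big)^K\le e^{-70000}.$$
Let $\mathcal G$ be the event that at least $0.44K$ leaves $\ell$ of $S$ have $X_\ell\ge1/(4K)$. By Hoeffding's inequality,
$$\mathbb P(\mathcal G^c)\le e^{-2(0.013)^2K}+e^{-70000}=e^{-3380}+e^{-70000}.$$

Suppose that $\mathcal G$ holds and $H>1-\delta$, and fix an optimal embedding. Then $\sum_v(\sqrt{X_v}-\sqrt{y_v})^2<2\delta$. A leaf with $X_\ell\ge1/(4K)$ and $y_\ell<\tau$ contributes more than $0.01/K$ to this sum, so there are at most $0.1K$ such leaves. Hence there is a set $J$ of $j$ leaves with $|C_\ell|\ge\tau n$ for all $\ell\in J$.

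*Step 2: witnesses.* Let $J$ be any set of $j$ auxiliary labels. For a vertex $v$ of $S$, let $J_v$ be the set of labels of $J$ below $v$. Put $I(v)=J_w$, where $w$ is the lowest ancestor of $v$ (possibly $v$ itself) with $J_w\ne\emptyset$. For each clade $I$ of $S|_J$, put
$$X_I^J=\sum_{v:\,I(v)=I}X_v .$$
By sampling consistency, deleting the other auxiliary labels gives Rémy's algorithm started from $S|_J$. Its colour frequencies are $X^J$. So for fixed $J$, given $S|_J$, the vector $X^J$ is Dirichlet$(\frac12,\dots,\frac12)$ with $2j-1$ coordinates.

Let $\iota:J\to[n]$ be an injection. For $i\in[n]$, let $E_i$ be the smallest clade of $t$ that contains $i$ and meets $\iota(J)$. Let $z_I$ be the fraction of labels $i$ with $E_i\cap\iota(J)=\iota(I)$. Call $(J,\iota)$ a *witness* if $\iota$ carries $S|_J$ to $t|_{\iota(J)}$ and
$$\sum_I\sqrt{X^J_Iz_I}>1-\delta.\tag{3}$$

We claim that, in the situation of Step 1, every choice of labels $\iota(\ell)\in C_\ell$ for $\ell\in J$ gives a witness.

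First, $C_v\cap\iota(J)=\iota(J_v)$ for all $v$. So $\iota$ maps the $2j-1$ clades of $S|_J$ to clades of $t|_{\iota(J)}$, and it is an isomorphism.

Next, let $i\in B_v$ and $I=I(v)=J_w$. Since $i\in C_w$, we have $E_i\cap\iota(J)\subseteq\iota(I)$. Suppose this inclusion is strict. Then $|I|\ge2$. Let $u$ be the lowest common ancestor of $I$ in $S$. The clade $E_i$ meets $D_u$ without containing it, so $i\in E_i\subseteq D_u$.

Both children of $u$ have labels of $J$ below them, and $I(v)=I$. So $v$ is not a strict descendant of $u$. This implies $B_v\cap D_u=\emptyset$, a contradiction.

Therefore $z_I\ge\sum_{I(v)=I}y_v$, and Cauchy–Schwarz gives (3). This proves the claim. On $\mathcal G\cap\{H>1-\delta\}$ there are thus at least $(\tau n)^j$ witnesses.

*Step 3: counting witnesses.* Fix $(J,\iota)$. It is an isomorphism with probability $1/(2j-3)!!$. Given this, $(\sqrt{z_I})$ is a deterministic unit vector. The vector $(\sqrt{X_I^J})$ consists of the absolute values of the coordinates of a uniform point on the unit sphere in $\mathbb R^{2j-1}$.

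A cap of angular radius $\theta\le\pi/2$ on this sphere has normalized measure
$$\frac{\int_0^\theta\sin^{2j-3}\phi\,d\phi}{2\int_0^{\pi/2}\sin^{2j-3}\psi\,d\psi}\le\frac12\sin^{2j-2}\theta,$$
as one sees by substituting $\sin\phi=\sin\theta\sin\psi$. If $\cos\theta=1-\delta$, then $\sin^2\theta\le2\delta$. Summing over the $2^{2j-1}$ sign patterns, (3) has conditional probability at most $(8\delta)^{j-1}$.

We have $\binom Kj\le(eK/j)^j$ and $(2j-3)!!\ge2^{j-2}(j-2)!\ge(2j/e)^j/(4j^2)$. By Markov's inequality,
$$\mathbb P(\mathcal G,\ H>1-\delta)\le\frac{\binom Kjn^j(8\delta)^{j-1}}{(2j-3)!!\,(\tau n)^j}\le\frac{j^2}{2\delta}\Big(\frac{4e^2\delta K}{\tau j^2}\Big)^j\le1000j^2(0.8)^j .$$
Adding $\mathbb P(\mathcal G^c)$ proves the lemma. ∎

**Proof of Theorem 2.** Set
$$r=5\cdot10^6,\qquad\beta=\tfrac12-1.1\cdot10^{-5},\qquad Q=10^{26},$$
so that $2\beta r=r-110$. Let $\kappa_n$ be the maximum of $m^{-\beta r}\,\mathbb E[\operatorname{mast}(T_m,t')^r]$ over $1\le m\le n$ and all trees $t'$ on $[m]$. We show that $\kappa_n$ is bounded. Below, $n\ge n_0$, where $n_0$ is a large constant independent of $t$.

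*A bounded list of candidates.* Order the labels so that every clade of $t$ is an interval. Cut this order into $Q$ intervals of length at most $\lceil n/Q\rceil$. Let $\mathcal B$ be the family of unions of at most two runs of consecutive intervals. Then $|\mathcal B|\le Q^4$. Every region $B$ of $t$ lies in some $B^+\in\mathcal B$ with $|B^+|\le|B|+5n/Q$.

For the pair $(T_n,t)$, define
$$Z=\max_{v,\ B\in\mathcal B}\frac{M(R_v\cap B)}{|R_v\cap B|^\beta},$$
with $0/0=0$. By (S2) and sampling consistency,
$$\mathbb E[Z^r\mid\mathcal F]\le dQ^4\kappa_n.\tag{4}$$
By (S1) and Hoeffding's inequality, outside an event of probability at most $dQ^4e^{-2n/Q^2}\le n^{-r}$,
$$|R_v\cap B|\le X_v|B|+n/Q\qquad\text{for all }v\text{ and all }B\in\mathcal B.\tag{5}$$

*Decomposing an agreement set.* Let $A$ be a maximum agreement set. By (S3), $A\cap U_v$ is a clade of $t|_A$ or is empty. Its lifts $C_v$ to $t$ form an embedding. In this embedding $D_v$ is the lift of $A\cap(U_v\setminus R_v)$, so $A\cap R_v\subseteq B_v$. When (5) holds,
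$$|A|\le\sum_vM(R_v\cap B_v^+)\le Zn^\beta\sum_v\Big(X_vy_v+\frac6Q\Big)^\beta\le Zn^\beta d^{1-2\beta}(H+10^{-5})^{2\beta}.$$
The last step uses the concavity of $x^{2\beta}$ and the bound $d\sqrt{6/Q}<10^{-5}$.

*Closing the recursion.* Since $H$ is $\mathcal F$-measurable, (4) gives
$$n^{-\beta r}\,\mathbb E|A|^r\le1+\kappa_n\,d^{111}Q^4\,\mathbb E\big[(H+10^{-5})^{r-110}\big].$$
Here $d^{111}Q^4\le e^{2106}$. By Lemma 11, the expectation is at most
$$(1-4.9\cdot10^{-4})^{r-110}+e^{50}e^{-3000}\le 2e^{-2449}.$$
So $n^{-\beta r}\mathbb E|A|^r\le1+\kappa_n/2$ for all $n\ge n_0$ and all $t$. It follows that $\kappa_n\le\max(\kappa_{n_0},1+\kappa_n/2)$, so $\kappa_n$ is bounded.

This proves the rooted bound, with exponent $\beta$. By (2), the unrooted expectation is $O(n^{\beta+1/r})$, and $\beta+1/r<0.49999$. ∎

## 6. Yule–Harding trees

For $p,q\in[0,1]$, put
$$G_\beta(p,q)=(pq)^\beta+\big((1-p)(1-q)\big)^\beta .$$
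Write $p=\sin^2\theta$ and $q=\sin^2\phi$ with $\theta,\phi\in[0,\pi/2]$. If $\beta=(r-1)/(2r)$, the concavity of $x^{2\beta}$ gives
$$G_\beta(p,q)^r\le2\cos^{r-1}(\theta-\phi)\le2e^{-(r-1)(\theta-\phi)^2/2}.\tag{6}$$

**Proof of Theorem 3.** Let $(C_1,C_2)$ and $(C_1',C_2')$ be the root splits of the two trees. Their relative sizes converge in law to $(p,1-p)$ and $(q,1-q)$, where $p,q$ are independent and uniform on $[0,1]$. Given these sizes, the intersections are hypergeometric. So their relative sizes converge jointly to the corresponding products. Given the splits, $M(B)$ has the law of $M_{|B|}$ whenever $B$ is one of the four clades or one of the four intersections $C_i\cap C_j'$.

*Upper bound.* An agreement set either lies inside one of the four clades, or is split in the same way by the two roots. So $M_n$ is at most the largest of six quantities: the four values $M(C_i)$ and $M(C_i')$, and the two sums
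$$M(C_1\cap C_1')+M(C_2\cap C_2'),\qquad M(C_1\cap C_2')+M(C_2\cap C_1').$$

Take $r=80$ and $\beta=79/160$. Suppose $\|M_m\|_r\le\kappa m^\beta$ for all $m<n$. Bound the $r$th power of the maximum by the sum of the six $r$th powers, and apply Minkowski's inequality given the splits. By bounded convergence,
$$\mathbb EM_n^r\le\kappa^rn^{\beta r}\Big(\frac4{\beta r+1}+2\,\mathbb E\,G_\beta(p,q)^r+o(1)\Big),$$
where the $o(1)$ does not depend on $\kappa$.

The angles $\theta,\phi$ are independent, each with density $\sin2x$. By Cauchy–Schwarz, the density of $\theta-\phi$ is at most $\int_0^{\pi/2}\sin^22x\,dx=\pi/4$. By (6), the limit of the bracket is at most
$$\frac4{40.5}+\pi\sqrt{\frac{2\pi}{79}}<0.99 .$$
So the induction step holds for all $n$ beyond some $n_0$. Taking $\kappa=n_0$ starts the induction.

*Lower bound.* We match the larger part with the larger part, as Aldous [2] suggested for uniform trees, and use an induction as in [5, 9]. Reorder the splits so that $C_1$ and $C_1'$ are the larger parts. The limits $p,q$ are now uniform on $[1/2,1]$, and
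$$M_n\ge M(C_1\cap C_1')+M(C_2\cap C_2').$$
If $a_m\ge cm^\beta$ for all $m<n$, then $a_n\ge cn^\beta(\mathbb E\,G_\beta(p,q)+o(1))$, where
$$\mathbb E\,G_\beta(p,q)=\frac{2+2(1-2^{-\beta})^2}{(1+\beta)^2}.$$
For $\beta=0.467$ we have $2^{-\beta}<0.7235$. The numerator then exceeds $2.1529$, and the denominator is below $2.1521$. So the induction step holds for large $n$, and a small enough $c>0$ starts it. ∎

## 7. Uniform attachment trees

In this section trees need not be binary. A uniform attachment tree on $\{1,\dots,m\}$ is rooted at $1$, and each later vertex is joined to a uniformly chosen earlier one. It is uniform among the $(m-1)!$ increasing trees. A *branch* is the fringe subtree of a child of the root. Counting increasing trees gives three standard facts.

- The size of the branch of vertex $2$ is uniform on $\{1,\dots,m-1\}$.
- For $k<m$, the expected number of branches of size $k$ is $\binom{m-1}k\frac{(k-1)!\,(m-k-1)!}{(m-1)!}=\frac1k$.
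- Given that a specified vertex set is a branch, that branch and the rest of the tree are independent uniform attachment trees. Likewise, the fringe subtree of any given vertex is a uniform attachment tree, given its size.

**Proof of Theorem 4.** Let $\rho(T,T')$ be the largest size of a common subtree in which the two roots are matched. Let $T,T'$ be independent uniform attachment trees of sizes $m,n$. Take $r=800$ and $\beta=799/1600$. We claim that, for some constant $n_0$,
$$\|\rho(T,T')\|_r\le n_0(mn)^\beta.\tag{7}$$
This is trivial if $\min(m,n)\le n_0$. Otherwise we use induction on $m+n$.

Let $T^+$ be the branch of vertex $2$ in $T$, and let $T^-$ be the rest of $T$. Put $w=\rho(T^-,T')$. For each branch $B$ of $T'$, put
$$u_B=\rho(T^+,B),\qquad w_B=\rho(T^-,T'\setminus B)\le w.$$
Vertex $2$ is either unused or matched to the top vertex of some branch $B$. Therefore
$$\rho(T,T')^r\le w^r+\sum_B\big[(u_B+w_B)^r-w_B^r\big].$$

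Each bracket is a homogeneous polynomial of degree $r$ with nonnegative coefficients. Condition on $|T^+|$ and on $B$ being a branch. Apply Hölder's inequality and the induction hypothesis to each monomial. With $F(p,q)=G_\beta(p,q)^r-((1-p)(1-q))^{\beta r}$, this gives
$$\frac{\mathbb E\,\rho(T,T')^r}{n_0^r(mn)^{\beta r}}\le\frac1{m-1}\sum_{i=1}^{m-1}\Big[\Big(1-\frac im\Big)^{\beta r}+\sum_{k=1}^{n-1}\frac1kF\Big(\frac im,\frac kn\Big)\Big].$$

The function $F$ is continuous. By (6) and the mean value theorem, $0\le F\le2rq^\beta$. So as $\min(m,n)\to\infty$, the right side converges to
$$\Phi=\frac1{\beta r+1}+\int_0^1\!\!\int_0^1F(p,q)\,dp\,\frac{dq}q .$$

We have $dp=\sin2\theta\,d\theta$ and $\sin2\theta\le\sin2\phi+2|\theta-\phi|$. So (6) gives
$$\int_0^1F(p,q)\,dp\le2\sqrt{\frac{2\pi}{799}}\,\sin2\phi+\frac8{799}.$$
Use this bound for $q\ge e^{-25}$, and use $F\le2rq^\beta$ for smaller $q$. Since $\int_0^1\sin2\phi\,\frac{dq}q=\pi$,
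$$\Phi\le\frac1{400.5}+2\pi\sqrt{\frac{2\pi}{799}}+\frac{200}{799}+\frac{1600}\beta e^{-25\beta}<0.83 .$$
So the induction closes when $n_0$ is large enough. This proves (7).

Now let $m=n$, and take any common subtree of the unrooted trees. Let $x$ be its vertex closest to the root of $T$, and $x'$ its vertex closest to the root of $T'$. The path from $x$ to $x'$ has at most $h+1$ vertices, where $h$ is the height of $T$.

Delete the edges of this path. Each remaining component descends from its path vertex in both trees. Writing $T_v,T'_{v'}$ for fringe subtrees, we get
$$\mathrm{LCS}_n\le(h+1)\max_{v,v'}\rho(T_v,T'_{v'}).$$

Fringe subtrees at the same depth are disjoint, so $\sum_v|T_v|^{\beta r}\le(h+1)n^{\beta r}$. By (7),
$$\mathbb E\max_{v,v'}\rho(T_v,T'_{v'})^r\le n_0^r\,n^{2\beta r}\,\big(\mathbb E[h+1]\big)^2 .$$
The expected number of vertices at depth $k$ is at most $(1+\log n)^k/k!$, so $\mathbb Eh^2=O(\log^2n)$. Cauchy–Schwarz now gives
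$$\mathbb E\,\mathrm{LCS}_n=O(n^{799/800}\log^2n)=O(n^{0.999}).\qquad∎$$

## References

1. D. Aldous, *Largest common substructures in probabilistic combinatorics*, open problem note, stat.berkeley.edu/~aldous/Research/OP/common_subs.pdf.
2. D. Aldous, On the largest common subtree of random leaf-labeled binary trees, *SIAM J. Discrete Math.* 36 (2022), 299–314.
3. J. Bäumler, C. Kerriou, B. Lodewijks, J. Martin, E. Powierski, M. Z. Rácz and A. Sridhar, On the largest common subtree of uniform attachment trees, arXiv:2609.30098.
4. J. Bäumler, M. Z. Rácz, N. Ross and A. Sridhar, Correlated uniform attachment trees, arXiv preprint, June 2026.
5. D. I. Bernstein, L. S. T. Ho, C. Long, M. Steel, K. St. John and S. Sullivant, Bounds on the expected size of the maximum agreement subtree, *SIAM J. Discrete Math.* 29 (2015), 2065–2074.
6. D. Bryant, A. McKenzie and M. Steel, The size of a maximum agreement subtree for random binary trees, in *Bioconsensus*, DIMACS Ser. 61, AMS, 2003, 55–65.
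7. T. Budzinski and D. Sénizergues, Maximum agreement subtrees and Hölder homeomorphisms between Brownian trees, *J. Éc. polytech. Math.* 11 (2024), 395–430.
8. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
9. A. Khezeli, An improved lower bound on the largest common subtree of random leaf-labeled binary trees, arXiv:2208.05148.
10. J.-L. Rémy, Un procédé itératif de dénombrement d'arbres binaires et son application à leur génération aléatoire, *RAIRO Inform. Théor.* 19 (1985), 179–195.
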